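\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[Sharp smoothness in the $T1$ theorem for doubling weights]{The sharp kernel smoothness in the two weight $T1$ theorem for doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth an $\alpha$-fractional Calder\'on-Zygmund kernel must be for the two weight $T1$ theorem to hold for doubling measures. For example, let $s=n-\alpha$, and consider pairs $(\sigma,\omega)$ with doubling exponents $\theta_1,\theta_2>n$ and reverse doubling exponents $d_1,d_2<s$. The classical Muckenhoupt condition and the two cube testing conditions imply boundedness from $L^2(\sigma)$ to $L^2(\omega)$, for all such pairs and all kernels of smoothness $\kappa_1$ in $x$ and $\kappa_2$ in $y$, \emph{if and only if}
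\[
\kappa_1>\min\{\theta_1-s,\ s-d_2\}\quad\text{and}\quad\kappa_2>\min\{\theta_2-s,\ s-d_1\}.
\]
At these critical exponents the exact requirement is a Dini condition. We also find the thresholds for all remaining values of $d_i$ and $\theta_i$. Neither comparability of the measures nor indicator testing is assumed. Below the threshold, there is a nonnegative kernel whose operator and adjoint are both of weak type $(2,2)$, but not of strong type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of David and Journ\'e \cite{DaJo} decides whether a Calder\'on-Zygmund operator is bounded on $L^2(\R^n)$ by testing the operator and its adjoint on indicators of cubes. For an $\alpha$-fractional operator $T$ and a pair of doubling measures, the corresponding statement is
\begin{equation}\label{T1}
\fN_T(\sigma,\omega)\lesssim\sqrt{A_2^\alpha(\sigma,\omega)}+\fT_T(\sigma,\omega)+\fT_{T^*}(\omega,\sigma).
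\end{equation}
Here the operator norm is on the left, and the Muckenhoupt and cube testing constants are on the right. Testing characterizations for arbitrary measures are known for the Hilbert transform \cite{LaSaShUr,Lac,Hyt} and, by recent work of Li, Shen, Volberg and Wick \cite{LiShVoWi}, for the vector Riesz transform. See \cite{LiSaShWi} for $p\neq2$.

For general kernels, Sawyer \cite{Saw} proved (\ref{T1}) for doubling measures with three qualifications:
\begin{itemize}
\item[(a)] the measures are comparable in the sense of Coifman and Fefferman \cite{CoFe};
\item[(b)] a bilinear indicator/cube testing constant is added to the right side;
\item[(c)] the kernel has more than $\theta_i+\alpha-n$ derivatives in the $i^{th}$ variable, where $\theta_1,\theta_2$ are the doubling exponents of $\sigma,\omega$.
\end{itemize}
He also showed that (a) and (b) can be traded for testing over indicators of all subsets of cubes. Sawyer and Uriarte-Tuero \cite{SaUr} controlled the constant in (b) under a reverse doubling assumption when $\alpha>0$, and Grigoriadis \cite{Gri} removed (c) for $A_\infty$ weights. For smooth kernels, Alexis, Sawyer and Uriarte-Tuero \cite{AlSaUr} dispense with (a) and need indicator testing in only one of the two directions. Finally, \cite{LiShVoWi} contains a theorem for general scalar kernels and arbitrary measures, based on polynomial testing and Taylor expansions through degree $n$.

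One would like to have (\ref{T1}) for all doubling pairs and all H\"older kernels. We show that this is false, and we find the exact range in which (\ref{T1}) holds.
\begin{enumerate}
\item Both (a) and (b) can be dropped. At the same time the exponent $\theta_1+\alpha-n$ in (c) can be lowered to $\min\{\theta_1+\alpha-n,\ n-\alpha-d_2\}$, where $d_2$ is the reverse doubling exponent of $\omega$, and similarly in the second variable. The new exponent is always less than $n-\alpha$, and a Dini condition at that exponent suffices. If (a) is kept, any H\"older exponent suffices. See Theorem \ref{main}.
\item For every choice of the four exponents $d_i,\theta_i$ our threshold is sharp, and when it is positive so is the Dini condition. With less smoothness, even weak type $(2,2)$ for both $T$ and $T^*$ fails to imply strong type. See Theorem \ref{sharp} and Corollary \ref{iff}.
\item In the range of (1), the cancellation conditions of Stein \cite[Chapter VII]{Ste} can replace the testing conditions, with no hypothesis of $A_\infty$ type. See Theorem \ref{cancel}.
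\end{enumerate}

\subsection{Discussion of the method}

As in \cite{Saw}, we use the weighted Alpert projections of \cite{RaSaWi}, and we dispose of polynomial testing by absorbing a small multiple of the operator norm. For a doubling measure, the polynomial projections of $f$ differ from its ordinary averages by a square summable error. This reduces (\ref{T1}) to a bound for a dyadic operator acting on averages. Random grids are not needed.

We bound the dyadic operator in two ways. The main argument stops at cubes whose mass dominates the suitably discounted masses of all their ancestors, and applies the Carleson embedding theorem separately in each corona. The closest earlier argument is in \cite[Section 3]{LiShVoWi}, where this scheme is carried out for kernels of high smoothness; that paper also treats averages before polynomials. To reach the critical exponent we obtain the Carleson condition in a corona from a concave Bellman function. The second argument, used for comparable measures and for exceptional exponents, is the pivotal stopping time of Nazarov, Treil and Volberg \cite{NTV}.

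The counterexample starts from multiplicative cascades that give equal mass to all boundary children, a familiar source of doubling measures (see e.g.\ \cite{GaKiSc}). We arrange that the Muckenhoupt quotient returns to size one infinitely often along $\sigma$-almost every chain of cubes. The operator is a positive smooth piece of the fractional maximal operator.

\section{Conditions on measures, kernels and operators}

Throughout, $0\le\alpha<n$ and $s\equiv n-\alpha$. Cubes are half open with sides parallel to the axes. A cube $Q$ has center $c_Q$ and side length $\ell(Q)$, and $tQ$ is its concentric dilate. Functions and kernels are real valued. We write $|E|_\mu=\mu(E)$.

\subsection{Conditions on the measures}

Let $0<d\le n\le\theta$. A nonzero locally finite positive Borel measure $\mu$ on $\R^n$ has \emph{exponents} $(d,\theta)$ if
\begin{equation}\label{exponents}
C^{-1}\Big(\frac{\ell(J)}{\ell(L)}\Big)^{\theta}|L|_\mu\le|J|_\mu\le C\Big(\frac{\ell(J)}{\ell(L)}\Big)^{d}|L|_\mu,\qquad\text{for all cubes }J\subset L.
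\end{equation}
A measure is doubling exactly when it has some pair of exponents. Two doubling measures are \emph{comparable} if for some $C,\varepsilon>0$,
\begin{equation}\label{comparable}
\frac{|E|_\sigma}{|Q|_\sigma}\le C\Big(\frac{|E|_\omega}{|Q|_\omega}\Big)^{\varepsilon},\qquad\text{for all Borel subsets $E$ of a cube }Q.
\end{equation}
We set
\[
D(Q)\equiv\frac{|Q|_\sigma}{\ell(Q)^s},\qquad D^*(Q)\equiv\frac{|Q|_\omega}{\ell(Q)^s},\qquad A=A_2^\alpha(\sigma,\omega)\equiv\sup_QD(Q)D^*(Q),
\]
and will often use $D(Q)^2|Q|_\omega=D(Q)D^*(Q)|Q|_\sigma\le A|Q|_\sigma$. For doubling measures, $A$ controls the one-tailed Muckenhoupt constants used in \cite{Saw}; see \cite{Gri}.

\subsection{Smoothness of kernels}

A \emph{gauge} is a function $\psi(t)=t^m\Omega(t)$ on $(0,1]$, where $m\ge0$ is an integer, $\Omega$ is nondecreasing, $\Omega(t)/t$ is nonincreasing, $\Omega(0+)=0$ and $\Omega(1)=1$. Thus $t\le\Omega(t)\le1$. Every power $t^\kappa$ with $\kappa>0$ is a gauge.

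Given gauges $\psi_i(t)=t^{m_i}\Omega_i(t)$, a Borel kernel $K$ is \emph{$(\psi_1,\psi_2)$-smooth} if for $x\neq y$,
\begin{align}
|\nabla_x^jK(x,y)|&\le C_{CZ}|x-y|^{-s-j},&&0\le j\le m_1,\label{kernel}\\
|\nabla_x^{m_1}K(x,y)-\nabla_x^{m_1}K(x',y)|&\le C_{CZ}\,\Omega_1\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-s-m_1},&&|x-x'|\le\tfrac12|x-y|,\notag
\end{align}
and if $K^*(x,y)\equiv K(y,x)$ satisfies the same inequalities with $m_2$ and $\Omega_2$.

\subsection{The norm inequality and cube testing}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $0<\delta<R$ let
\[
T_{\sigma,\delta,R}f(x)\equiv\int\chi\Big(\frac{|x-y|}{\delta}\Big)\chi\Big(\frac{R}{|x-y|}\Big)K(x,y)f(y)\,d\sigma(y).
\]
The truncated kernels are $(\psi_1,\psi_2)$-smooth uniformly in $\delta$ and $R$. Define
\[
\fN_T(\sigma,\omega)\equiv\sup_{\delta,R}\|T_{\sigma,\delta,R}\|_{L^2(\sigma)\to L^2(\omega)},\qquad
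\fT_T(\sigma,\omega)^2\equiv\sup_{\delta,R}\sup_Q\frac1{|Q|_\sigma}\int_Q|T_{\sigma,\delta,R}\one_Q|^2d\omega.
\]
The dual constant $\fT_{T^*}(\omega,\sigma)$ is defined using $K^*$, with the measures interchanged.

\section{The three main theorems}

Let $0<d_i\le n\le\theta_i$ for $i=1,2$. The index $1$ always refers to $\sigma$, and the index $2$ to $\omega$. Define the \emph{critical exponent}
\begin{equation}\label{critical}
\gamma_1\equiv\begin{cases}\min\{\theta_1-s,\ s-d_2\}&\text{if }d_1<s,\ d_2<s,\ \theta_1>n\text{ and }\theta_2>s,\\0&\text{otherwise,}\end{cases}
\end{equation}
and define $\gamma_2$ by interchanging the indices.

\begin{theorem}\label{main}
Let $\sigma$ and $\omega$ have exponents $(d_1,\theta_1)$ and $(d_2,\theta_2)$, and let $K$ be $(\psi_1,\psi_2)$-smooth. Suppose that $\beta_1,\beta_2>0$ satisfy
\begin{equation}\label{Dini}
\int_0^1\frac{\psi_i(t)}{t^{\beta_i}}\frac{dt}t<\infty,\qquad i=1,2.
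\end{equation}
Assume \textbf{either} that $\beta_1\ge\gamma_1$ and $\beta_2\ge\gamma_2$, \textbf{or} that $\sigma$ and $\omega$ are comparable. Then
\[
\fN_T(\sigma,\omega)\le C\Big(C_{CZ}\sqrt{A_2^\alpha(\sigma,\omega)}+\fT_T(\sigma,\omega)+\fT_{T^*}(\omega,\sigma)\Big).
\]
The constant $C$ depends only on $n,\alpha,\chi,\psi_i,\beta_i$, the parameters in (\ref{exponents}) and, in the second case, those in (\ref{comparable}).
\end{theorem}

The testing constants are at most $\fN_T$, and for elliptic kernels $\sqrt{A_2^\alpha}\lesssim\fN_T$; see \cite{Saw}. So for elliptic kernels Theorem \ref{main} is a characterization.

\subsection{Sharpness}

Write $M^\alpha\nu(x)\equiv\sup_{Q\ni x}\ell(Q)^{-s}|\nu|(Q)$.

\begin{theorem}\label{sharp}
Suppose $\gamma_1>0$. There are measures $\sigma$ and $\omega$, with exponents $(d_1,\theta_1)$ and $(d_2,\theta_2)$ and with $A_2^\alpha(\sigma,\omega)<\infty$, having the following property. For every gauge $\psi_1$ with
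\begin{equation}\label{notDini}
\int_0^1\frac{\psi_1(t)}{t^{\gamma_1}}\frac{dt}t=\infty,
\end{equation}
there is a nonnegative $K\in C^\infty(\R^n\times\R^n)$, which is $(\psi_1,\psi_2)$-smooth for every gauge $\psi_2$, such that the untruncated operator $T$ satisfies:
\begin{enumerate}
\item $|T\nu|\lesssim M^\alpha\nu$ for all measures $\nu$, so that $T$ is bounded on $L^2(\R^n)$ when $\alpha=0$;
\item $T_\sigma:L^2(\sigma)\to L^{2,\infty}(\omega)$ and $T^*_\omega:L^2(\omega)\to L^{2,\infty}(\sigma)$ are bounded, and for all Borel sets $E$,
\[
\|T_\sigma\one_E\|_{L^2(\omega)}^2\lesssim|E|_\sigma,\qquad\|T^*_\omega\one_E\|_{L^2(\sigma)}^2\lesssim|E|_\omega;
\]
\item $\fN_T(\sigma,\omega)=\infty$.
\end{enumerate}
\end{theorem}

Since $K\ge0$, part (2) passes to the truncations. Thus the cube, indicator/cube and bilinear indicator/cube testing constants of \cite{Saw} are all finite in this example. Theorem \ref{main}, Theorem \ref{sharp} and the dual form of Theorem \ref{sharp} give at once the following.

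\begin{corollary}\label{iff}
Fix exponents $(d_i,\theta_i)$ and gauges $\psi_i$. Say that the $T1$ theorem holds if (\ref{T1}) is true for all pairs with these exponents and all $(\psi_1,\psi_2)$-smooth kernels.
\begin{enumerate}
\item If $\psi_i(t)=t^{\kappa_i}$, the $T1$ theorem holds if and only if $\kappa_1>\gamma_1$ and $\kappa_2>\gamma_2$.
\item If $\gamma_1,\gamma_2>0$, the $T1$ theorem holds if and only if $\int_0^1\psi_i(t)t^{-\gamma_i}\frac{dt}t<\infty$ for $i=1,2$.
\end{enumerate}
\end{corollary}

In the first case of (\ref{critical}), the exponent $\theta_1+\alpha-n$ of \cite{Saw} is therefore the true threshold exactly when $\theta_1+d_2\le2(n-\alpha)$.

\subsection{Optimal cancellation conditions}

With $\|y\|\equiv\max_k|y_k|$, put
\[
I_{\delta,N}(x)\equiv\int_{\delta<\|x-y\|<N}K(x,y)\,d\sigma(y),\qquad
\mathfrak{A}_K(\sigma,\omega)\equiv\sup_{0<\delta<N}\ \sup_{\ell(Q)=2N}\frac1{|Q|_\sigma}\int_Q|I_{\delta,N}|^2d\omega.
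\]

\begin{theorem}\label{cancel}
Under the hypotheses of Theorem \ref{main}, with $C_{CZ}=1$,
\[
\fN_T(\sigma,\omega)^2+A_2^\alpha(\sigma,\omega)\approx\mathfrak{A}_K(\sigma,\omega)+\mathfrak{A}_{K^*}(\omega,\sigma)+A_2^\alpha(\sigma,\omega).
\]
\end{theorem}

\section{Preliminaries}

Let $\cD=\bigcup_{t\in\mathbb{Z}}\cD_t$ be the dyadic grid, where the cubes in $\cD_t$ have side length $2^{-t}$. Let $J^{(k)}$ be the $k^{th}$ ancestor of $J$, and let $f_L$ be the $\sigma$-average of $f$ over $L$. The Carleson Embedding Theorem states that for $\tau_L\ge0$,
\[
\sum_{L\subset Q}\tau_L\le C_0|Q|_\sigma\ \text{ for all }Q\in\cD\quad\Longrightarrow\quad\sum_{L\in\cD}\tau_L|f_L|^2\le4C_0\|f\|_{L^2(\sigma)}^2.
\]
Since the cubes $J$ with $J^{(k)}=L$ partition $L$, Minkowski's inequality gives, for $\rho_k,a_L\ge0$,
\begin{equation}\label{Mink}
\sum_{J\in\cD}\Big(\sum_{k\ge0}\rho_ka_{J^{(k)}}\Big)^2|J|_\omega\le\Big(\sum_{k\ge0}\rho_k\Big)^2\sum_{L\in\cD}a_L^2|L|_\omega.
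\end{equation}

From now on, polynomials have degree at most $\max\{m_1,m_2\}$. We need two standard facts about a doubling measure $\mu$; proofs are in \cite[Lemmas 6 and 8]{SaSh}. There is $0<c\le1$ such that for all cubes $Q$, polynomials $p$ and $0<\eta<1$,
\begin{gather}
\sup_Q|p|^2+\ell(Q)^2\sup_Q|\nabla p|^2\lesssim\frac1{|Q|_\mu}\int_Q|p|^2d\mu,\label{poly}\\
|Q\setminus(1-\eta)Q|_\mu\lesssim\eta^c|Q|_\mu.\label{thin}
\end{gather}

Let $\E_t^\mu$ be the orthogonal projection in $L^2(\mu)$ onto functions that are polynomials on each cube of $\cD_t$. Let $E_t^\mu$ be the projection onto functions that are constant on each such cube. Both families increase strongly to the identity as $t\to\infty$. Both tend strongly to $0$ as $t\to-\infty$, as one checks on compactly supported functions using (\ref{poly}) and (\ref{exponents}). For $J\in\cD_t$, the Alpert projection is $\triangle_J^\mu\equiv\one_J(\E_{t+1}^\mu-\E_t^\mu)$. These projections are mutually orthogonal, and $\triangle_J^\mu h=0$ if $h$ is a polynomial on $J$.

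\begin{lemma}\label{osc}
If $\sigma$ is doubling, then for $k\ge0$,
\[
\sum_{t\in\mathbb{Z}}\sum_{L\in\cD_t}\int_{3L}|\E^\sigma_{t+k}f-f_L|^2d\sigma\lesssim(1+k)\|f\|_{L^2(\sigma)}^2.
\]
\end{lemma}

\begin{proof}
We suppress $\sigma$. The cubes $3L$ with $L\in\cD_t$ have bounded overlap, and
\[
\E_{t+k}f-f_L=(\E_{t+k}-E_{t+k})f+(E_{t+k}-E_t)f+(E_tf-f_L).
\]
For the first term let $g_v=(\E_v-\E_{v-1})f$, so that $(\E_t-E_t)f=\sum_{v\le t}(g_v-E_tg_v)$. Since $g_v$ is a polynomial on each cube of $\cD_v$, (\ref{poly}) gives $\|g_v-E_tg_v\|\lesssim2^{v-t}\|g_v\|$. By Young's inequality, $\sum_t\|(\E_t-E_t)f\|^2\lesssim\|f\|^2$. For the second term, orthogonality gives $\sum_t\|(E_{t+k}-E_t)f\|^2=k\|f\|^2$.

For the third term, define a seminorm on functions $h$ that are constant on the cubes of $\cD_t$ by
\[
N_t(h)^2\equiv\sum_{L,L'\in\cD_t:\ L'\subset3L}|h_{L'}-h_L|^2|L'|_\sigma\lesssim\|h\|^2.
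\]
Let $h_v=(E_v-E_{v-1})f$ with $v\le t$. A pair $L,L'$ contributes to $N_t(h_v)$ only if its members lie in different cubes of $\cD_v$. In that case each touches the boundary of the cube of $\cD_v$ containing it. By doubling and (\ref{thin}), $N_t(h_v)^2\lesssim2^{c(v-t)}\|h_v\|^2$. Since $E_tf=\sum_{v\le t}h_v$, Young's inequality gives $\sum_tN_t(E_tf)^2\lesssim\|f\|^2$.
\end{proof}

\section{Reduction to a dyadic operator on averages}

In this section and the next we assume the hypotheses of Theorem \ref{main}, with $C_{CZ}=1$ and $A<\infty$. We fix one truncation, denote it by $T_\sigma$, and write $\fN$ for its norm. This norm is finite because $A<\infty$ and the kernel is bounded and vanishes for $|x-y|>2R$. Testing will be used only through
\[
\ft^2\equiv\sup_{Q\in\cD}\frac1{|Q|_\sigma}\int_Q|T_\sigma\one_{3Q}|^2d\omega
\]
and the dual constant $\ft^*$. Doubling gives $\ft\lesssim\fT_T$ and $\ft^*\lesssim\fT_{T^*}$. So it suffices to prove, uniformly in the truncation,
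\begin{equation}\label{goal}
\fN\lesssim\sqrt A+\ft+\ft^*.
\end{equation}

\subsection{Controlling weak boundedness over polynomials}

Let $\mathcal W$ be the best constant in
\[
|\langle T_\sigma(\one_Qp),\one_{Q'}q\rangle_\omega|\le\mathcal W\,\|\one_Qp\|_{L^2(\sigma)}\|\one_{Q'}q\|_{L^2(\omega)},
\]
where $p,q$ are polynomials and $Q,Q'$ are dyadic cubes of equal size with $Q\subset9Q'$. This constant is unchanged on passing to the adjoint.

\begin{lemma}\label{WBP}
For each $\varepsilon>0$ we have $\mathcal W\le\varepsilon\fN+C_\varepsilon(\sqrt A+\ft)$.
\end{lemma}

\begin{proof}
Normalize $\sup_Q|p|=\sup_{Q'}|q|=1$. By (\ref{poly}), the product of the two norms is comparable to $Y\equiv\sqrt{|Q|_\sigma|Q'|_\omega}$. Let $\eta=2^{-j}$, and divide $Q$ and $Q'$ into dyadic cubes $I$ and $I'$ of side length $\eta\ell(Q)$. Replace $\one_Qp$ by $\sum_Ip(c_I)\one_I$, and $\one_{Q'}q$ by $\sum_{I'}q(c_{I'})\one_{(1-\eta)I'}$. By (\ref{poly}) and (\ref{thin}), this changes the inner product by at most $C\eta^{c/2}\fN Y$.

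There remain $\eta^{-2n}$ terms $\langle T_\sigma\one_I,\one_{(1-\eta)I'}\rangle_\omega$. If $I\neq I'$, the two sets are at distance at least $\eta^2\ell(Q)/2$, and the size estimate bounds the term by $C_\eta\sqrt A\,Y$. If $I=I'$, write $\one_I=\one_{3I}-\one_{3I\setminus I}$. The first piece contributes at most $\ft Y$, and the second is again separated from $(1-\eta)I$. Now take $\eta$ small.
\end{proof}

\subsection{The dyadic operator}

Write $\psi=\psi_1$ and $\beta=\beta_1$. By (\ref{Dini}) and monotonicity of $\psi$,
\begin{equation}\label{sum}
\sum_{k\ge0}2^{k\beta}\psi(2^{-k})<\infty.
\end{equation}
For dyadic $J\subsetneq L$, let $L_J$ be the child of $L$ containing $J$, and set $U_{J,L}\equiv3L\setminus3L_J$. Set also $U_{J,J}\equiv3J$. For $J\subset Q$, the sets $U_{J,L}$ with $J\subset L\subset Q$ partition $3Q$.

Let $J\subsetneq L$ and $y\in U_{J,L}$. Then $|x-y|\ge\ell(L)/2$ for $x\in J$, and on $J$ the truncated kernel differs from a polynomial in $x$ by $O\big(\psi(\ell(J)/\ell(L))\ell(L)^{-s}\big)$. This follows from Taylor's formula at $c_J$ if $2\sqrt n\,\ell(J)\le\ell(L)$, and from the size estimate otherwise. Hence
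\begin{equation}\label{Taylor}
\|\triangle_J^\omega T_\sigma(\one_{U_{J,L}}h)\|_{L^2(\omega)}\lesssim\psi\Big(\frac{\ell(J)}{\ell(L)}\Big)\frac{\sqrt{|J|_\omega}}{\ell(L)^s}\int_{3L}|h|\,d\sigma,\qquad J\subsetneq L.
\end{equation}
Define $b_{J,L}\equiv\triangle_J^\omega T_\sigma\one_{U_{J,L}}\in L^2(\omega)$. By (\ref{Taylor}) and Bessel's inequality respectively,
\begin{gather}
\|b_{J,L}\|\lesssim\psi\Big(\frac{\ell(J)}{\ell(L)}\Big)D(L)\sqrt{|J|_\omega},\qquad J\subsetneq L,\label{b1}\\
\sum_{J\subset Q}\Big\|\sum_{L:\ J\subset L\subset Q}b_{J,L}\Big\|^2\le\ft^2|Q|_\sigma,\qquad Q\in\cD.\label{b2}
\end{gather}

\begin{proposition}\label{reduction}
Suppose that for all $O\in\cD$ and $f\in L^2(\sigma)$,
\begin{equation}\label{model}
\sum_{J\subset O}\Big\|\sum_{L:\ J\subset L\subset O}f_Lb_{J,L}\Big\|^2\lesssim(A+\ft^2)\int_O|f|^2d\sigma,
\end{equation}
and that the dual inequality holds. Then (\ref{goal}) holds.
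\end{proposition}

\begin{proof}
Take $t_0$ with $2^{-t_0}>2R$. Telescoping gives
\begin{align}
\langle T_\sigma f,g\rangle_\omega-\langle T_\sigma\E^\sigma_{t_0}f,\E^\omega_{t_0}g\rangle_\omega
&=\sum_{t\ge t_0}\langle T_\sigma\E^\sigma_{t+1}f,(\E^\omega_{t+1}-\E^\omega_t)g\rangle_\omega\label{telescope}\\
&\quad+\sum_{t\ge t_0}\langle(\E^\sigma_{t+1}-\E^\sigma_t)f,T^*_\omega\E^\omega_tg\rangle_\sigma.\notag
\end{align}
We claim that for $e\in\{0,1\}$,
\begin{equation}\label{half}
\sum_{t\ge t_0}\sum_{J\in\cD_t}\|\triangle_J^\omega T_\sigma\E^\sigma_{t+e}f\|^2\lesssim(\mathcal W^2+A+\ft^2)\|f\|_{L^2(\sigma)}^2.
\end{equation}
Let $J\in\cD_t$ lie in $O\in\cD_{t_0}$. On $O$ we have $T_\sigma h=T_\sigma(\one_{3O}h)$, so
\[
\triangle_J^\omega T_\sigma\E^\sigma_{t+e}f=\sum_{J\subset L\subset O}f_Lb_{J,L}+\sum_{J\subset L\subset O}r_{J,L},\qquad r_{J,L}\equiv\triangle_J^\omega T_\sigma\big(\one_{U_{J,L}}(\E^\sigma_{t+e}f-f_L)\big).
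\]
The first sum is controlled by (\ref{model}). For the second, fix $L\in\cD_{t-k}$. The definition of $\mathcal W$ when $k=0$, and (\ref{Taylor}) with Cauchy-Schwarz when $k\ge1$, give
\[
\sum_{J:\ J^{(k)}=L}\|r_{J,L}\|^2\lesssim(\mathcal W^2+A)\psi(2^{-k})^2\int_{3L}|\E^\sigma_{t+e}f-f_L|^2d\sigma.
\]
Sum in $L$ by Lemma \ref{osc}, and then in $k$ by Minkowski's inequality. Since $\sum_k\psi(2^{-k})\sqrt{k+2}<\infty$ by (\ref{sum}), we obtain (\ref{half}).

Apply (\ref{half}) and its dual in (\ref{telescope}), and let $t_0\to-\infty$. This gives $\fN\lesssim\mathcal W+\sqrt A+\ft+\ft^*$. Since $\fN<\infty$, Lemma \ref{WBP} with small $\varepsilon$ yields (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{main}, the $T1$ theorem}

It remains to prove (\ref{model}), as the dual inequality follows by symmetry. In this section all cubes are dyadic subcubes of a fixed cube $O$, and $\|f\|^2=\int_O|f|^2d\sigma$. For $I\subset Q$ put
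\[
P(I;Q)\equiv\max_{I\subset L\subset Q}\Big(\frac{\ell(I)}{\ell(L)}\Big)^\beta D(L).
\]
From (\ref{b1}) and (\ref{sum}) we have
\begin{equation}\label{tail}
\sum_{L:\ I\subsetneq L\subset Q}\|b_{J,L}\|\lesssim\Big(\frac{\ell(J)}{\ell(I)}\Big)^\beta P(I;Q)\sqrt{|J|_\omega},\qquad J\subset I\subset Q.
\end{equation}
Given a family $\cF$ containing $O$, let $\pi L$ be the smallest member of $\cF$ containing $L$, and let $\cC(F)\equiv\{L:\pi L=F\}$ be the corona of $F$. For $G\in\cF'\equiv\cF\setminus\{O\}$, let $\widehat G$ be the $\cF$-parent of $G$.

\subsection{The corona of record cubes}

\begin{proposition}\label{record}
If $P(I;Q)D^*(I)\lesssim A$ for all $I\subset Q$, then (\ref{model}) holds.
\end{proposition}

\begin{proof}
Let $\cF$ consist of the cubes $F$ with $P(F;O)=D(F)$. Then $\pi L$ is the smallest cube that maximizes $D(\cdot)/\ell(\cdot)^\beta$ among those containing $L$. The family $\cF$ need not satisfy a Carleson condition.

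\textbf{Step 1}: We show that for $F\in\cF$ and $Q\in\cC(F)$,
\begin{equation}\label{corona}
\sum_{L\in\cC(F):\ L\subset Q}D(L)^2|L|_\omega\lesssim A|Q|_\sigma.
\end{equation}
For $L\subset F$ define
\[
\Lambda(L)\equiv\Big(\frac{\ell(L)}{\ell(F)}\Big)^\beta D(F),\quad\xi\equiv\frac{D(L)}{\Lambda(L)},\quad\zeta\equiv\frac{\Lambda(L)D^*(L)}A,\quad X(L)\equiv\frac\zeta\xi=\frac{\Lambda(L)^2|L|_\omega}{A|L|_\sigma}.
\]
If $L\in\cC(F)$, then $\xi\le1$ by construction and $\zeta\lesssim1$ by hypothesis. Hence $\xi\zeta\lesssim\min\{X,1/X\}$, and
\begin{equation}\label{X}
D(L)^2|L|_\omega=A\xi\zeta|L|_\sigma\lesssim A\frac{X(L)}{(1+X(L))^2}|L|_\sigma.
\end{equation}
For every $L\subset F$, the $\sigma$-average of $X$ over the children $L'$ of $L$ is $4^{-\beta}X(L)$. Let $H(L)\equiv\frac{X(L)}{1+X(L)}|L|_\sigma$. Concavity of $X/(1+X)$ gives
\[
H(L)-\sum_{L'}H(L')\ge\Big(\frac{X(L)}{1+X(L)}-\frac{4^{-\beta}X(L)}{1+4^{-\beta}X(L)}\Big)|L|_\sigma\ge(1-4^{-\beta})\frac{X(L)}{(1+X(L))^2}|L|_\sigma.
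\]
Summed over $L\subset Q$, the left side telescopes to at most $H(Q)\le|Q|_\sigma$. With (\ref{X}) this proves (\ref{corona}).

\textbf{Step 2}: If $J\subset Q$ are both in $\cC(F)$, then so is every cube between them, and
\[
b_{J,J}=\sum_{J\subset L\subset Q}b_{J,L}-\sum_{J\subsetneq L\subset Q}b_{J,L}.
\]
Apply (\ref{b2}) to the first sum, and (\ref{b1}), (\ref{Mink}) and (\ref{corona}) to the second. It follows that the numbers
\[
\tau_L\equiv\|b_{L,L}\|^2+D(L)^2|L|_\omega,
\]
restricted to any one corona, satisfy the Carleson condition with constant $C(A+\ft^2)$.

Let $f^F$ be the sum of the martingale differences $\sum_{I'}(f_{I'}-f_I)\one_{I'}$ over $I\in\cC(F)$, where $I'$ runs over the children of $I$. Then $\sum_F\|f^F\|^2\le\|f\|^2$. The average of $f^F$ over $L$ is $f_L-f_F$ whenever $L\in\cC(F)$ or $L$ is an $\cF$-child of $F$. The Carleson Embedding Theorem for each $f^F$, and the disjointness of the $\cF$-children of $F$, give
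\begin{equation}\label{two}
\sum_L\tau_L|f_L-f_{\pi L}|^2\lesssim(A+\ft^2)\|f\|^2,\qquad\sum_{G\in\cF'}|f_G-f_{\widehat G}|^2|G|_\sigma\le\|f\|^2.
\end{equation}

\textbf{Step 3}: For $J\subset L$, the difference $f_{\pi J}-f_{\pi L}$ is the sum of $f_G-f_{\widehat G}$ over the $G\in\cF$ with $J\subset G\subsetneq L$. Therefore
\[
\sum_{L\supset J}f_Lb_{J,L}=\sum_{L\supset J}(f_L-f_{\pi L})b_{J,L}-\sum_{G\in\cF':\ G\supset J}(f_G-f_{\widehat G})\sum_{L\supsetneq G}b_{J,L}+f_{\pi J}\sum_{L\supset J}b_{J,L}.
\]
We sum the squared norm of each term over $J$. The first term is controlled by the first inequality in (\ref{two}), directly when $L=J$, and through (\ref{b1}) and (\ref{Mink}) when $L\supsetneq J$.

For the second term use (\ref{tail}) with $P(G;O)=D(G)$, followed by (\ref{Mink}) and (\ref{two}). The result is at most a constant times
\[
\sum_{G\in\cF'}|f_G-f_{\widehat G}|^2D(G)^2|G|_\omega\le A\|f\|^2.
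\]

The third term gives $\sum_{F\in\cF}\tau'_F|f_F|^2$, where $\tau'_F\equiv\sum_{J\in\cC(F)}\|\sum_{L\supset J}b_{J,L}\|^2$. For $G\in\cF$, (\ref{b2}) and (\ref{tail}) show that
\[
\sum_{F\in\cF:\ F\subset G}\tau'_F=\sum_{J\subset G}\Big\|\sum_{L\supset J}b_{J,L}\Big\|^2\lesssim\ft^2|G|_\sigma+D(G)^2|G|_\omega\le(A+\ft^2)|G|_\sigma.
\]
The same bound holds for any cube $Q$ in place of $G$, by summing over the maximal members of $\cF$ inside $Q$. The Carleson Embedding Theorem finishes the proof.
\end{proof}

\subsection{The pivotal corona}

\begin{proposition}\label{pivotal}
Suppose that for some $V$ with $0<V^2\lesssim A$,
\begin{equation}\label{piv}
\sum_rP(I_r;Q)^2|I_r|_\omega\le V^2|Q|_\sigma
\end{equation}
whenever the $I_r$ are pairwise disjoint subcubes of $Q$. Then (\ref{model}) holds.
\end{proposition}

\begin{proof}
Let $a(I)$ be the $\sigma$-average of $|f|$ over $I$. Starting from $O$, define the $\cF$-children of $F$ to be the maximal $I\subsetneq F$ for which
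\[
a(I)>4a(F)\qquad\text{or}\qquad P(I;F)^2|I|_\omega>4V^2|I|_\sigma.
\]
Their total $\sigma$-measure is at most $\frac12|F|_\sigma$. So $\sum_Fa(F)^2|F|_\sigma\lesssim\|f\|^2$ by the Carleson Embedding Theorem. For $J\in\cC(F)$,
\[
\sum_{L\supset J}f_Lb_{J,L}=f_J\sum_{J\subset L\subset F}b_{J,L}-\sum_{J\subset I\subsetneq F}(f_I-f_{I^{(1)}})\sum_{I\subsetneq L\subset F}b_{J,L}+\sum_{G\in\cF':\ G\supset J}\ \sum_{G\subsetneq L\subset\widehat G}f_Lb_{J,L}.
\]
Sum the squared norms over $J$, using (\ref{b2}) for the first term, and (\ref{tail}) and (\ref{Mink}) for the other two. Since $|f_L|\le4a(\pi L)$, we get at most a constant times
\[
\ft^2\sum_{F\in\cF}a(F)^2|F|_\sigma+\sum_{I\notin\cF}|f_I-f_{I^{(1)}}|^2P(I;\pi I)^2|I|_\omega+\sum_{G\in\cF'}a(\widehat G)^2P(G;\widehat G)^2|G|_\omega.
\]
By the stopping rule, the middle sum is at most $4V^2\sum_{I\neq O}|f_I-f_{I^{(1)}}|^2|I|_\sigma\le4V^2\|f\|^2$. By (\ref{piv}), the last sum is at most $V^2\sum_Fa(F)^2|F|_\sigma$.
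\end{proof}

\subsection{Verifying the hypotheses}

Let $I\subset L$. By (\ref{exponents}), the quantity $(\ell(I)/\ell(L))^\beta D(L)D^*(I)$ is at most $CD(I)D^*(I)$ if $\beta\ge\theta_1-s$, and at most $CD(L)D^*(L)$ if $\beta\ge s-d_2$. So Proposition \ref{record} applies whenever $\beta\ge\min\{\theta_1-s,s-d_2\}$. This covers the first line of (\ref{critical}), and also the case $d_2\ge s$.

In the four remaining cases we verify (\ref{piv}) for every $\beta>0$. Choose $L_r$ with $I_r\subset L_r\subset Q$ and $P(I_r;Q)\le D(L_r)$. It suffices to show
\[
S\equiv\sum_rD(L_r)^2|I_r|_\omega\lesssim A|Q|_\sigma.
\]
Given a positive function $\Phi$ on cubes, its \emph{principal cubes} start from $Q$, and the principal children of $G$ are the maximal $G'\subsetneq G$ with $\Phi(G')>2\Phi(G)$. Since the $I_r$ are disjoint,
\begin{equation}\label{principal}
\sum_r\Phi(L_r)^j|I_r|_\omega\le2^j\sum_{G\text{ principal}}\Phi(G)^j|G|_\omega,\qquad j=1,2.
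\end{equation}

\emph{The case $d_1\ge s$.} Here $D(L_r)\lesssim D(Q)$, so $S\lesssim D(Q)^2|Q|_\omega\le A|Q|_\sigma$.

\emph{The case $\theta_1=n$.} Take $\Phi=D$. Since $s\le n$, a principal child satisfies $|G'|_\sigma/|G'|>2|G|_\sigma/|G|$. So the pairwise disjoint sets $E_G\equiv G\setminus\bigcup G'$ have Lebesgue measure at least $\frac12|G|$. By (\ref{exponents}), $|E|_\sigma/|G|_\sigma\gtrsim|E|/|G|$ for finite unions $E$ of dyadic subcubes of $G$, and hence for their decreasing limit $E_G$. Thus $S\le4A\sum_G|G|_\sigma\lesssim A|Q|_\sigma$.

\emph{The case $\theta_2=s$.} Now $s=n$, and $D^*(L)\lesssim D^*(I)$ for $I\subset L$. Hence $D(I)\lesssim A/D^*(Q)$ for $I\subset Q$, so $\sigma$ has a bounded density $\sigma'$ on $Q$. The Lebesgue derivative $\omega'$ of $\omega$ satisfies $\sigma'\omega'\le A$ a.e., and $\omega'\gtrsim D^*(G)$ a.e.\ on $G$. With the same principal cubes and sets $E_G$ as above, the maximal theorem gives
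\[
S\le4\sum_GD(G)^2|G|_\omega\lesssim\sum_G|E_G|\Big(\frac1{|G|}\int_G\sigma'\sqrt{\omega'}\,dx\Big)^2\lesssim\int_Q(\sigma')^2\omega'\,dx\le A|Q|_\sigma.
\]

\emph{The comparable case.} Take $\Phi(L)=|L|_\sigma/|L|_\omega$, so that $D^2\le A\Phi$ and $S\le2A\sum_G|G|_\sigma$ by (\ref{principal}). The union of the $k^{th}$ generation of principal cubes has $\omega$-measure at most $2^{-k}|Q|_\omega$. By (\ref{comparable}), its $\sigma$-measure is at most $C2^{-k\varepsilon}|Q|_\sigma$, which is summable in $k$.

This proves (\ref{model}) in every case, and with it (\ref{goal}) and Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{sharp} on sharpness}

Write $\gamma=\gamma_1>0$. Then $s+\gamma\le\theta_1$ and $s-\gamma\ge d_2$, and by (\ref{critical}) we can fix $h$ with
\[
\max\{d_1,\ d_2,\ 2s-\theta_1,\ 2s-\theta_2\}<h<s.
\]
Let $B$ be a large odd integer, depending only on these parameters, and let $M=\lceil B^h\rceil$. Implied constants may depend on $B$.

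\subsection{Construction of the measures}

Let $Q_*=[-\frac12,\frac12)^n$. The \emph{$B$-adic cubes} are the cubes of side length $B^k$ centered at points of $B^k\mathbb{Z}^n$, for $k\in\mathbb{Z}$. Each lies in some $B^kQ_*$. The children $Q(a)$ of a $B$-adic cube $Q$ have centers $c_Q+a\ell(Q)/B$, where $a\in\mathbb{Z}^n$ and $\|a\|\le\frac{B-1}2$. Call $a$ a \emph{boundary index} if $\|a\|=\frac{B-1}2$. Since $h<n$, we can choose disjoint sets $\Gamma$ and $\Gamma'$, each consisting of $M$ nonzero indices that are not boundary indices.

Define cascade measures $\sigma$ and $\lambda$, both giving mass $1$ to $Q_*$, by $|Q(a)|_\sigma=p_a|Q|_\sigma$ and $|Q(a)|_\lambda=\lambda_a|Q|_\lambda$, where
\[
p_a=\begin{cases}B^{-s-\gamma}&a=0,\\p&a\in\Gamma,\\B^{-\theta_1}&\text{otherwise,}\end{cases}\qquad\qquad
\lambda_a=\begin{cases}p'&a\in\Gamma',\\B^{-\theta_2}&\text{otherwise.}\end{cases}
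\]
The numbers $p,p'$ are determined by $\sum p_a=\sum\lambda_a=1$. Since $\theta_1>n$, we have $Mp\to1$ as $B\to\infty$. Since $\theta_2\ge n$, we have $p'\ge B^{-\theta_2}$. Thus for large $B$,
\begin{equation}\label{weights}
B^{-\theta_1}\le p_a\le B^{-h},\qquad B^{-\theta_2}\le\lambda_a\le B^{-h},\qquad p_a\lambda_a\le\tfrac12B^{-2s}.
\end{equation}
For the last inequality, note that each index has either $p_a=B^{-\theta_1}$ or $\lambda_a=B^{-\theta_2}$, and that $h+\theta_i>2s$.

Next define $0<v(Q)\le1$ on $B$-adic cubes by $v(B^kQ_*)=1$ and
\[
v(Q(a))=\begin{cases}v(Q)&a=0,\\\min\{1,B^{s-h}v(Q)\}&a\in\Gamma,\\B^{-\theta_1-\theta_2}v(Q)&\text{otherwise.}\end{cases}
\]
Call $Q$ \emph{saturated} if $v(Q)=1$. Put $W(Q)\equiv v(Q)\ell(Q)^{2s}/|Q|_\sigma$. In the three cases above, the ratio $W(Q(a))/W(Q)$ is respectively $B^{\gamma-s}$, at most $B^{-s-h}/p\le\frac1{4M}$, and $B^{-2s-\theta_2}$. So for large $B$,
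\begin{equation}\label{W}
W(Q(a))\le B^{-d_2}W(Q),\qquad\sum_aW(Q(a))\le\tfrac12W(Q).
\end{equation}
Finally, summing over all $B$-adic cubes, set
\[
\omega\equiv\sum_Q\frac{W(Q)}{|Q|_\lambda}\one_Q\,\lambda.
\]

\begin{lemma}\label{measures}
The measures $\sigma$ and $\omega$ have exponents $(d_1,\theta_1)$ and $(d_2,\theta_2)$. Moreover $v(Q)\le D(Q)D^*(Q)\le4$ for $B$-adic $Q$, and $A_2^\alpha(\sigma,\omega)<\infty$.
\end{lemma}

\begin{proof}
Let $\Theta(Q)\equiv\sum_{L\supset Q}W(L)/|L|_\lambda$. This is finite, since the term with $L=B^kQ_*$ is $B^{k(s-\gamma-\theta_2)}$. Put $\widetilde\omega(Q)\equiv\Theta(Q)|Q|_\lambda\ge W(Q)$. Since $|Q|_\omega=\widetilde\omega(Q)+\sum_{L\subsetneq Q}W(L)$, (\ref{W}) gives
\[
\widetilde\omega(Q)\le|Q|_\omega\le2\widetilde\omega(Q).
\]
By the last inequality in (\ref{weights}),
\[
\frac{|Q|_\sigma\widetilde\omega(Q)}{\ell(Q)^{2s}}=\sum_{L\supset Q}v(L)\frac{|Q|_\sigma|Q|_\lambda\,\ell(Q)^{-2s}}{|L|_\sigma|L|_\lambda\,\ell(L)^{-2s}}\in[v(Q),2].
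\]
This proves the bounds for $D(Q)D^*(Q)$.

For $B$-adic cubes, (\ref{exponents}) holds for $\sigma$ by (\ref{weights}). If $J$ is $t$ generations below $L$, split $\Theta(J)$ into $\Theta(L)$ and $t$ further terms. Then (\ref{weights}), (\ref{W}) and $h>d_2$ give
\[
B^{-t\theta_2}\widetilde\omega(L)\le\widetilde\omega(J)\le\widetilde\omega(L)\sum_{j=0}^tB^{-jd_2}B^{-(t-j)h}\lesssim B^{-td_2}\widetilde\omega(L).
\]

Now let $Q\neq Q'$ be touching $B$-adic cubes of equal size, with smallest common ancestor $L$. On the way down from $L$ to either cube, every step after the first uses a boundary index. All boundary indices have the same $p_a$ and the same $\lambda_a$, so $|Q|_\sigma\approx|Q'|_\sigma$ and $|Q|_\lambda\approx|Q'|_\lambda$. The quotient $W(\cdot)/|\cdot|_\lambda$ is multiplied by at most $B^{\theta_2}$ at the first step, and by $B^{-2s}$ at each later step. Hence $\Theta(Q)\approx\Theta(L)\approx\Theta(Q')$, and $|Q|_\omega\approx|Q'|_\omega$.

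Thus for both $\sigma$ and $\omega$, an arbitrary cube has mass comparable to that of any $B$-adic cube of comparable size that meets it. So (\ref{exponents}) and the Muckenhoupt condition extend to all cubes.
\end{proof}

Call $F$ \emph{$k$-deep} if $F=B^{-k}Q$ for a saturated cube $Q\subset Q_*$. Then for $0\le j\le k$ the cube $B^jF$ is saturated, and $|B^jF|_\sigma=B^{j(s+\gamma)}|F|_\sigma$.

\begin{lemma}\label{recur}
For every $k\ge1$ there is a finite family of pairwise disjoint $k$-deep cubes whose total $\sigma$-measure lies in $[\frac18,\frac14]$.
\end{lemma}

\begin{proof}
With respect to $\sigma$ on $Q_*$, the successive indices of a point are independent with distribution $(p_a)$. Suppose a point lies in only finitely many saturated subcubes of $Q_*$. Then from some generation on, $\log_Bv$ increases by $s-h$ at each index in $\Gamma$, and decreases by at most $\theta_1+\theta_2$ at any other index. For large $B$,
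\[
Mp\,(s-h)-(1-Mp)(\theta_1+\theta_2)>0.
\]
As $v\le1$, the strong law of large numbers shows that such points form a $\sigma$-null set.

Let $Z$ be the set of points of $Q_*$ lying in no $k$-deep cube. Then $|Z\cap Q|_\sigma\le(1-p_0^k)|Q|_\sigma$ for every saturated $Q\subset Q_*$. Almost every point lies in arbitrarily small saturated cubes, so differentiation along $B$-adic cubes gives $|Z|_\sigma=0$. Hence the maximal $k$-deep cubes have total measure $1$. Each has measure at most $p_0\le\frac18$, so a suitable finite subfamily exists.
\end{proof}

\subsection{Towers of saturated cubes}

Let $\psi_1(t)=t^m\Omega(t)$ satisfy (\ref{notDini}), and put $\rho_k\equiv\min\{1,B^{k\gamma}\psi_1(B^{-k})\}$. Then $\sum_k\rho_k=\infty$.

For saturated $F$, the map $\Pi_F(x)=c_F+\ell(F)x$ takes the $B$-adic subcubes of $Q_*$ to those of $F$. It preserves $v$, multiplies $\sigma$-measure by $|F|_\sigma$, and multiplies $D$ by $D(F)$. For $w$ supported in $Q_*$, write $w^F\equiv D(F)\,w\circ\Pi_F^{-1}$.

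Fix a smooth $w_0$, compactly supported in the interior of $Q_*$, with $0\le w_0\le1$ and $w_0=1$ on $\frac12Q_*$. Given $w_i$, choose $k_i\ge1$ so large that
\begin{equation}\label{Z}
Z_i\equiv\sum_{k=1}^{k_i}\rho_k\ge2^i\|w_i\|_{C^{m+1}}.
\end{equation}
Let $\mathcal G_i$ be a family of $k_i$-deep cubes from Lemma \ref{recur}, with total measure $r_i\in[\frac18,\frac14]$, and set
\[
w_{i+1}\equiv r_i^{-1/2}\sum_{F\in\mathcal G_i}w_i^F.
\]

Fix $a\in\Gamma$. The cubes $O_N\equiv(B^NQ_*)(a)$, $N\ge1$, are saturated and pairwise disjoint, and they tend to infinity. The \emph{$N^{th}$ tower} has the single cube $O_N$ at level $N$. The \emph{successors} of a cube $F$ at level $i+1$ are the cubes $\Pi_F(G)$ with $G\in\mathcal G_i$; these are at level $i$. For $F$ at level $i$, write $w_F\equiv w_i^F$. If $F$ is at level $i+1$ and $F'$ runs over its successors, then
\begin{equation}\label{tower}
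B^{k_i}F'\subset F,\qquad\sum_{F'}|F'|_\sigma=r_i|F|_\sigma,\qquad w_F=r_i^{-1/2}\sum_{F'}w_{F'}.
\end{equation}
Moreover, uniformly in the level,
\begin{equation}\label{wnorm}
\|w_F\|_{L^2(\omega)}^2\approx|F|_\sigma.
\end{equation}
At level $0$ this follows from Lemma \ref{measures}, since $\|w_F\|^2_{L^2(\omega)}\approx D(F)^2|F|_\omega$ and $F$ is saturated. By (\ref{tower}) and disjointness of the successors, it passes to each higher level with the same constants.

\subsection{The kernel}

Fix a smooth $\varphi\ge0$, compactly supported in the interior of $Q_*\setminus3B^{-1}Q_*$, with $\int\varphi\,d\sigma=1$. For $B$-adic $Q$ let $\varphi_Q(y)\equiv|Q|_\sigma^{-1}\varphi\big(\frac{y-c_Q}{\ell(Q)}\big)$. By self-similarity, $\int\varphi_Q\,d\sigma=1$. Let $\cF$ consist of the cubes of all the towers, except for the tops $O_N$. For $F\in\cF$ at level $i$, define
\[
g_F\equiv\frac1{Z_i}\sum_{k=1}^{k_i}\rho_k\varphi_{B^kF},\qquad\text{and set}\qquad K(x,y)\equiv\sum_{F\in\cF}w_F(x)g_F(y).
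\]
Then $\int g_F\,d\sigma=1$. The sum defining $K$ is locally finite, so $K$ is smooth and nonnegative.

With $\ell=\ell(F)$ and $r=B^k\ell$, the term of $K$ indexed by $(F,k)$ is
\begin{equation}\label{term}
K_{F,k}(x,y)=\frac{\varepsilon_k}{r^s}\cdot\frac1{Z_i}w_i\Big(\frac{x-c_F}\ell\Big)\varphi\Big(\frac{y-c_F}r\Big),\qquad\varepsilon_k\equiv\min\{B^{-k\gamma},\psi_1(B^{-k})\}.
\end{equation}
On its support $|x-y|\approx r$. Since $\varepsilon_kB^{km}\le\Omega(B^{-k})\le1$, (\ref{Z}) gives
\[
|\nabla_x^jK_{F,k}|\lesssim2^{-i}r^{-s-j}\quad(j\le m),\qquad|\nabla_y^jK_{F,k}|\le C_j2^{-i}r^{-s-j}\quad(j\ge0).
\]
With $t=\min\{1,|x-x'|/r\}$ it also gives
\[
|\nabla_x^mK_{F,k}(x,y)-\nabla_x^mK_{F,k}(x',y)|\lesssim2^{-i}r^{-s-m}\,\Omega(B^{-k})\min\{1,B^kt\}\le2^{-i}r^{-s-m}\,\Omega(t).
\]
The last step uses that $\Omega(t)/t$ is nonincreasing when $t\le B^{-k}$, and that $\Omega$ is nondecreasing otherwise. If the left side is nonzero and $|x-x'|\le\frac12|x-y|$, then again $|x-y|\approx r$.

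The cubes at a given level are pairwise disjoint, and for fixed $F$ the functions $\varphi_{B^kF}$ have disjoint supports. So each point $(x,y)$ is in the support of at most one term from each level. Summing in $i$ proves (\ref{kernel}), together with $|\nabla_y^jK|\le C_j|x-y|^{-s-j}$ for all $j$. Thus $K$ is $(\psi_1,\psi_2)$-smooth for every $\psi_2$.

\subsection{The weak type and testing inequalities}

Let $M_B^\alpha\le M^\alpha$ be the fractional maximal operator over $B$-adic cubes. The term (\ref{term}) is at most $C2^{-i}B^{-k\gamma}r^{-s}$ and is supported in $B^kF\times B^kF$. Summing in $i$ and $k$ gives $|T\nu|\lesssim M_B^\alpha\nu$, which is part (1).

If $\ell(Q)^{-s}\int_Q|f|\,d\sigma>t$, then $t^2|Q|_\omega\le A\int_Q|f|^2d\sigma$ by Cauchy-Schwarz. Summing over disjoint cubes shows that $f\mapsto M_B^\alpha(f\sigma)$, and hence $T_\sigma$, is of weak type $(2,2)$.

The weak $L^2(\mu)$ quasinorm of $u\ge0$ is comparable to $\sup_E|E|_\mu^{-1/2}\int_Eu\,d\mu$. So weak type for either of $T_\sigma$, $T_\omega^*$ is equivalent to the estimate on indicators for the other. To finish part (2), it therefore suffices to prove
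\begin{equation}\label{restricted}
\|T_\sigma\one_E\|_{L^2(\omega)}^2\lesssim|E|_\sigma.
\end{equation}

We have $T_\sigma\one_E=\sum_Fa_Fw_F$, where $a_F\equiv\int_Eg_F\,d\sigma\in[0,1]$. Fix $x$, and let $S\equiv\max_Fa_F^{3/4}w_F(x)$. By (\ref{tower}), the nonzero numbers $w_F(x)$ grow by a factor of at least $2$ from each level to the next. Hence
\[
T_\sigma\one_E(x)\le\sum_{w_F(x)\le S}w_F(x)+S^{4/3}\sum_{w_F(x)>S}w_F(x)^{-1/3}\lesssim S\le\Big(\sum_Fa_F^{3/2}w_F(x)^2\Big)^{1/2}.
\]
Let $M_\sigma$ be the maximal operator formed from $\sigma$-averages over $B$-adic cubes. Then $a_F\lesssim\inf_FM_\sigma\one_E$. Removing from each $F$ its successors leaves pairwise disjoint sets of measure at least $\frac34|F|_\sigma$. By (\ref{wnorm}) and the maximal theorem in $L^{3/2}(\sigma)$,
\[
\|T_\sigma\one_E\|_{L^2(\omega)}^2\lesssim\sum_{F\in\cF}a_F^{3/2}|F|_\sigma\lesssim\int(M_\sigma\one_E)^{3/2}d\sigma\lesssim|E|_\sigma.
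\]
This is (\ref{restricted}).

\subsection{Failure of the norm inequality}

Fix $N$. Let $U_i$ be the union of the cubes at level $i$ in the $N^{th}$ tower, and let $\mu_i\equiv|U_i|_\sigma$. Then $U_i\subset U_{i+1}$ and $\mu_i=r_i\mu_{i+1}$. Put
\[
f\equiv\sum_{i=1}^N\mu_i^{-1/2}\one_{U_i},\qquad\text{so that}\qquad\|f\|_{L^2(\sigma)}^2\le\sum_{i,j=1}^N2^{-|i-j|}\le3N.
\]
If $F$ is at level $i<N$ in this tower, then $g_F$ is supported in $U_{i+1}$, and so $\int fg_F\,d\sigma\ge\mu_{i+1}^{-1/2}$. By (\ref{tower}), the sum of $w_F$ over these cubes is $(\mu_i/\mu_N)^{1/2}w_{O_N}$. Therefore
\[
T_\sigma f\ge\sum_{i=0}^{N-1}\sqrt{r_i}\ \frac{w_{O_N}}{\sqrt{\mu_N}}\ge\frac N{\sqrt8}\,\frac{w_{O_N}}{\sqrt{\mu_N}}.
\]
By (\ref{wnorm}), $\|T_\sigma f\|_{L^2(\omega)}\gtrsim N\gtrsim\sqrt N\,\|f\|_{L^2(\sigma)}$. The truncated kernels increase to $K$, so $\fN_T(\sigma,\omega)\gtrsim\sqrt N$ for every $N$. This proves part (3), and Theorem \ref{sharp}.\qed

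\section{Proof of Theorem \ref{cancel} on cancellation conditions}

We may assume $A<\infty$. Let $H_r(x)\equiv r^{-s}|\{y:|x-y|\le2\sqrt n\,r\}|_\sigma$. If $\delta<r\le\ell(Q)$, cover $Q$ by disjoint cubes of side length $2r$ inside $5Q$. Doubling then gives
\begin{equation}\label{cover}
\int_QH_r^2\,d\omega\lesssim A|Q|_\sigma,\qquad\int_Q|I_{\delta,r}|^2d\omega\lesssim\mathfrak A_K(\sigma,\omega)|Q|_\sigma.
\end{equation}
Let $x\in Q$. If $\delta\ge\ell(Q)$, then $|T_{\sigma,\delta,R}\one_{3Q}(x)|\lesssim H_{\ell(Q)}(x)$. If $\delta<\ell(Q)$, put $N=\min\{R,\ell(Q)\}$. The integrands defining $T_{\sigma,\delta,R}\one_{3Q}(x)$ and $I_{\delta,N}(x)$ agree unless $\delta/2\le|x-y|\le\sqrt n\,\delta$ or $N\le|x-y|\le2\sqrt n\,N$. Hence
\begin{equation}\label{compare}
|T_{\sigma,\delta,R}\one_{3Q}(x)-I_{\delta,N}(x)|\lesssim H_\delta(x)+H_N(x).
\end{equation}
By (\ref{cover}), $\ft^2\lesssim\mathfrak A_K+A$ for every truncation, and similarly for $\ft^*$. Now (\ref{goal}) gives the upper bound for $\fN_T$. Conversely, (\ref{compare}) with $\ell(Q)=2N$ and $R=N$ gives $\mathfrak A_K\lesssim\fN_T^2+A$, and the dual bound is the same.\qed

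\section{Concluding remarks}

It is asked in \cite{Saw} whether doubling measures satisfying the Muckenhoupt conditions must satisfy the usual pivotal conditions. Our example gives a negative answer when $n-\alpha>1$. Choose exponents with $\gamma_1>1$, and take $\psi_1(t)=t^{\gamma_1}$ and $\psi_2(t)=t^s$ in Theorem \ref{sharp}. The usual pivotal condition would imply (\ref{piv}) with $\beta=1$. Proposition \ref{pivotal} would then give (\ref{model}), while Proposition \ref{record} gives its dual. So $T$ would be bounded, a contradiction.

Two questions are not settled here. When $\gamma_i=0$, or when the measures are comparable, we allow every H\"older gauge but do not identify the weakest admissible modulus of continuity. Also, the kernel in Theorem \ref{sharp} is neither elliptic nor of convolution type, and we do not know whether the threshold is lower within either of these classes.

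\end{document}
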